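\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\BH}{\mathbb H}
\newcommand{\BI}{\mathbb I}
\newcommand{\BK}{\mathbb K}
\newcommand{\BL}{\mathbb L}
\newcommand{\BT}{\mathbb T}
\newcommand{\BU}{\mathbb U}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CY}{\mathcal Y}
\newcommand{\bx}{\mathbf x}
\newcommand{\brk}{\breve k}
\newcommand{\der}{\mathrm{der}}
\newcommand{\eps}{\varepsilon_\phi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cind}{c-ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
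\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Deligne--Lusztig induction and the central involution]{Deep level Deligne--Lusztig induction and the central involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Nie attached deep level Deligne--Lusztig representations to characters of tamely ramified elliptic tori. For large residue fields they identified these, up to sign, with tensor products of Yu's Weil--Heisenberg representation and a classical Deligne--Lusztig representation. We give a short proof, valid for every residue field of odd characteristic. Their variety fibres over a classical Deligne--Lusztig variety, and the element $-1$ of a symplectic group reduces all traces to traces on the base. The Mackey formula, an input to the original proof, becomes a corollary.
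\end{abstract}

\maketitle

\section{Introduction}

Deligne and Lusztig \cite{DL} found the representations of finite reductive groups in the cohomology of varieties attached to maximal tori, and Lusztig \cite{Lus} proposed an analogue for parahoric subgroups of $p$-adic groups. For unramified tori the resulting representations have been compared with algebraic constructions, notably that of Yu \cite{Yu}, in \cite{CS,Nie,CO,LN,Tak}. Ivanov and Nie \cite{IN} extended the construction to tamely ramified tori and proved the comparison when the residue field is large. This note gives a direct proof of their theorem, in which the size of the residue field plays no role.

\subsection{The construction and main result}
Let $k$ be a non-archimedean local field whose residue field $\Fq$ has characteristic $p>2$. Let $\brk$ be its completed maximal unramified extension, with Frobenius $F$. A $k$-group is identified with its group of $\brk$-points. Let $G$ be a connected reductive $k$-group, $T$ a tamely ramified elliptic maximal torus, and $\bx$ a point of the building of $T$ over $k$. Let $\phi\colon T^F\to\Ql^\times$ be a smooth character with a Howe factorization $(G^i,\phi_i)_{i=-1}^d$. As in \cite{IN}, we assume that
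\[\tag{$*$} \text{$T$ is maximally unramified in $L:=G^0$.}\]

These data determine a Yu-type group $\CK\subseteq G_{\bx,0}$ and an algebraic quotient $\BK$ of it. The group $\BK$ is an extension of the reductive quotient $L_0$ of $L_{\bx,0}$ by a Heisenberg group $\BH$. A Borel subgroup of $L$ and a compatible Lagrangian define a unipotent subgroup $\BI\subseteq\BK$, normalized by the image $\BT$ of $T_{\bx,0}$. One puts
\[Z=\{g\in\BK;\ g^{-1}F(g)\in F\BI\},\qquad \CR^\BK_\BT(\phi)=\sum_i(-1)^iH^i_c(Z,\Ql)[\phi].\]
On the algebraic side there are Yu's Weil--Heisenberg representation $\kappa$ and the classical Deligne--Lusztig representations $R^{L_0}_{T_0}(\theta)$. The virtual modules $\CR^\BK_\BT(\phi)$ and $R^{L_0}_{T_0}(\theta)$ have natural extensions to $\CK^FT^F$, marked with a hat. Finally, $\eps$ denotes the product of the quadratic characters $\epsilon_{\sharp,\bx}^{G^i/G^{i-1}}$ of \cite[Definition 3.1]{FKS}, and $d(\phi)$ is the number of Galois orbits of roots occurring in $\BH$. All definitions are recalled in \S\ref{sec:prelim} and \S\ref{sec:constr}.

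\begin{theorem}\label{main}
For every odd $q$ we have
\[\CR^\BK_\BT(\phi)=(-1)^{d(\phi)}\,\kappa\otimes R^{L_0}_{T_0}(\phi_{-1}\eps)\]
as virtual $\BK^F$-modules. Moreover, $\hat\CR^\BK_\BT(\phi)=(-1)^{d(\phi)}\,\kappa\otimes\hat R^{L_0}_{T_0}(\phi_{-1}\eps)$ as virtual $\CK^FT^F$-modules.
\end{theorem}

\begin{corollary}\label{mackey}
With $W_\BL(\BT)=W_{L_0}(T_0)$ the Weyl group of $T_0$ in $L_0$, we have
\[\langle\CR^\BK_\BT(\phi),\CR^\BK_\BT(\phi)\rangle_{\BK^F}=\sharp\{w\in W_\BL(\BT)^F;\ {}^w\phi|_{\BT^F}=\phi|_{\BT^F}\}.\]
\end{corollary}

\begin{remark}
Corollary \ref{mackey} is \cite[Theorem 1.2]{IN}. Theorem \ref{main} is proved in \cite[Theorems 1.3 and 8.5]{IN} for $q$ sufficiently large, the second identity under the further condition $p\nmid|W_\BL(\BT)^F|$. For unramified $T$ the comparison is due to Chan and Oi \cite{CO} for large $q$, and to Liu and Nie \cite{LN} under a condition that holds for $q>3$. Takaya \cite{Tak} realizes twisted Weil--Heisenberg representations geometrically for all $q$, including even $q$, when the centre of the Levi subgroup has no symmetric ramified weights. In these three works the isotropic subspace is stable under the whole Levi subgroup. In Theorem \ref{main} it is only required to be stable under a Borel subgroup.
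\end{remark}

\subsection{The application}
The description of Kaletha's regular supercuspidal representations $\pi_{(T,\phi)}$ in \cite[Corollary 8.6]{IN} now holds without the conditions on $q$ and on the Weyl group.

\begin{corollary}\label{regular}
If moreover $(T,\phi)$ is a tame elliptic regular pair in the sense of \cite[Definition 3.7.5]{Kal}, then
\[\pi_{(T,\phi)}\cong\cind_{\CK^FT^F}^{G^F}\,(-1)^{d(\phi)+r_L-r_T}\,\hat\CR^\BK_\BT(\phi\eps),\]
where $r_L$ and $r_T$ are the $k$-ranks of $L$ and $T$.
\end{corollary}

\subsection{The strategy}
The proof in \cite{IN} starts from the Mackey formula and from a concentration theorem resting on \cite{BW,Nie,LN}. It identifies the two sides for regular $\phi$ by a uniqueness theorem of Chan and Oi, and passes to arbitrary $\phi$ through Green functions. The last two steps need $q$ to be large. We use none of these results, and take only the definitions from \cite{IN}.

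The variety $Z$ maps to a classical Deligne--Lusztig variety, and each fibre is the Lang preimage of a Lagrangian in a Heisenberg group. A short computation shows that the relevant cohomology of a fibre is one copy of the Heisenberg representation, in a known degree. Write the cohomology of the total space as $\Omega\otimes M$, where $\Omega$ is the Weil representation. The difficulty is to find the trace on $M$ of a unipotent element $u$, about which the Deligne--Lusztig fixed point formula says nothing.

We apply the formula to $-u$ instead. The element $-1$ of the symplectic group need not come from $G$, but it preserves every Lagrangian and so acts on every fibre. It acts on $M$ by a scalar, because this can be checked on fibres. The trace of $-u$ on $\Omega$ is a sign independent of $u$. Finally, the fixed locus of $-1$ is the base, up to the centre of the Heisenberg group. So the trace of $u$ on $M$ is, up to sign, its trace on the base. A second use of the fixed point formula deals with semisimple parts.

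Some of the ingredients are familiar. Multiplicity spaces for the Heisenberg representation appear in \cite{Nie,LN,IN}. The central involution is a classical tool in the algebraic theory of the Weil character; see \cite{Lad} and its references. Takaya \cite[Introduction]{Tak} expected that $p\ne2$ could be exploited in the presence of symmetric ramified weights. We have not seen the involution used on these varieties before.

\subsection{The outline}
Sections \ref{sec:prelim} and \ref{sec:constr} list the standard results we use and set up the objects in Theorem \ref{main}. The core of the proof is in \S\ref{sec:conc} and \S\ref{sec:char}, which involve only a symplectic space and can be read directly after \S\ref{sec:weil}. Theorem \ref{main} and Corollary \ref{mackey} are deduced in \S\ref{sec:comp}, and Corollary \ref{regular} in \S\ref{sec:sc}.

\section{Preliminaries}\label{sec:prelim}

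\subsection{Cohomology}
Varieties are over $\Fb$ and are taken up to perfection, which does not affect \'etale cohomology. We write $H^i_c(X)=H^i_c(X,\Ql)$ and $H^*_c=\sum_i(-1)^iH^i_c$. An automorphism $\gamma$ acts by $(\gamma^{-1})^*$, and $[\psi]$ denotes a $\psi$-isotypic part. Besides the usual formalism we use two theorems.

The first is the fixed point formula \cite[Theorem 3.2]{DL}. If $\gamma$ is an automorphism of finite order of an affine variety $X$, with prime-to-$p$ part $\sigma$, then
\begin{equation}\label{fix}
\tr(\gamma;H^*_c(X))=\tr(\gamma;H^*_c(X^\sigma)).
\end{equation}
(A finite group action on a perfect affine variety descends to a model of finite type.) By averaging, \eqref{fix} also holds on the isotypic parts for a finite abelian $p$-group commuting with $\gamma$.

The second is Artin's vanishing theorem \cite[XIV]{SGA}, in its dual form: if $X$ is smooth and affine of pure dimension $m$, then $H^i_c(X)=0$ for $i<m$.

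\subsection{The Weil representation}\label{sec:weil}
Fix a nontrivial character $\psi_0$ of $\Fq$. Let $V$ be a symplectic space of dimension $2n$ over $\Fb$, defined over $\Fq$ with Frobenius $F$. Its Heisenberg group is $H=V\times\mathbb G_a$, with
\[(v,a)(w,b)=(v+w,\ a+b+\tfrac12\langle v,w\rangle).\]
A Lagrangian $\Lambda\subseteq V$, not necessarily $F$-stable, is viewed as the subgroup $\Lambda\times0$ of $H$. We put
\[c(\Lambda)=n-\dim(\Lambda\cap F\Lambda)=n-\dim(\Lambda\cap F^{-1}\Lambda).\]

The group $H^F$ has a unique irreducible representation with central character $\psi_0$. Regarding $V^F$ as a symplectic space over $\mathbb F_p$, one extends it to the Weil representation $\Omega$ of $\Sp(V)^F\ltimes H^F$ \cite[Theorem 2.4]{Ger}. Let $\chi=\chi_V$ be the character of $\Omega$ on $\Sp(V)^F$. We need three classical facts \cite[\S2 and \S4]{Ger}; for the form of the third see also \cite{GH}.
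\begin{itemize}
\item[(W1)] For an orthogonal sum, $\chi_{V'\oplus V''}(g',g'')=\chi_{V'}(g')\chi_{V''}(g'')$.
\item[(W2)] The function $\chi$ vanishes nowhere.
\item[(W3)] If $g-1$ is invertible, then $\chi(g)=\big((-1)^n\det(g-1)\big)^{(q-1)/2}\in\{\pm1\}$.
\end{itemize}
(Formula (W3) over $\Fq$ follows from the one over $\mathbb F_p$ by taking norms.) In particular,
\begin{equation}\label{minus}
\chi(-u)=\chi(-1)=\pm1\quad\text{for unipotent }u\in\Sp(V)^F.
\end{equation}
A semisimple $s\in\Sp(V)^F$ gives an orthogonal decomposition $V=V^s\oplus V_s$ with $V_s=(s-1)V$. If $g=su$ is a Jordan decomposition in $\Sp(V)^F$, then (W1) and (W3) give
\begin{equation}\label{jordan}
\chi_V(g)=\delta(s)\,\chi_{V^s}(u),\qquad \delta(s):=\big((-1)^{\dim V_s/2}\det(s-1\mid V_s)\big)^{(q-1)/2}.
\end{equation}

\subsection{Subgroups attached to the character}\label{sec:groups}
A Howe factorization is understood as in \cite[\S2.4]{IN}. It consists of twisted Levi subgroups $T\subseteq G^0\subsetneq\dots\subsetneq G^d=G$, numbers $0=r_{-1}<r_0<\dots<r_{d-1}\le r_d$, a depth zero character $\phi_{-1}$ of $T^F$, and for $i\ge0$ characters $\phi_i$ of $G^i(k)$ of depth at most $r_i$ that are trivial on $G^i_\der(k)$. For $0\le i<d$ the character $\phi_i$ is $G^{i+1}$-generic of depth $r_i$. Finally $\phi=\phi_{-1}\phi_{\ge0}$ on $T^F$, where $\phi_{\ge0}=\prod_{i\ge0}\phi_i|_{L^F}$. We fix $r\ge r_d$.

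Let $E/\brk$ be a finite tame extension splitting $T$, and let $\tau$ generate its Galois group. Let $\Phi\supseteq\Phi_L$ be the root systems of $G$ and $L$, and let $U_{\alpha,m}\subseteq G(E)$ be the filtration at $\bx$ of the root group of $\alpha$. Put $r_\alpha=r_{i-1}$, where $i\ge0$ is minimal such that $\alpha$ is a root of $G^i$. With $T^i=T\cap G^i_\der$, define
\begin{align*}
{}^E\CT&=T(E)_{r+}\textstyle\prod_{i=0}^dT^i(E)_{r_{i-1}+},\\
{}^E\CE&=\langle{}^E\CT,\ U_{\alpha,(r_\alpha/2)+};\ \alpha\in\Phi\rangle,\\
{}^E\CK^+&=T(E)_{0+}\,{}^E\CE,\\
{}^E\CH&=\langle{}^E\CK^+,\ U_{\alpha,r_\alpha/2};\ \alpha\notin\Phi_L\rangle.
\end{align*}
Each of the last three groups is the product of its toral part and its root subgroups \cite[\S6.4]{BT}, and is normalized by $L_{\bx,0}T^F$. Let $\CE\subseteq\CK^+\subseteq\CH$ be their $\tau$-fixed subgroups, and put $\CK=L_{\bx,0}\CH$.

If $i\alpha+j\beta$ is a root, then $r_{i\alpha+j\beta}\le\max(r_\alpha,r_\beta)$. So the Chevalley relations give the following. The group ${}^E\CE$ is normal in ${}^E\CH$. The subgroup ${}^EA={}^E\CK^+/{}^E\CE=T(E)_{0+}/{}^E\CT$ of ${}^E\BH={}^E\CH/{}^E\CE$ is centralized by ${}^E\BH$ and by $L_{\bx,0}T^F$. For $\alpha,\beta\notin\Phi_L$ and root elements $u_\alpha(a)\in U_{\alpha,r_\alpha/2}$, $u_\beta(b)\in U_{\beta,r_\beta/2}$, we have in ${}^E\BH$
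\begin{equation}\label{chev}
[u_\alpha(a),u_\beta(b)]=\begin{cases}\alpha^\vee(1\pm ab)&\text{if }\beta=-\alpha,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Thus ${}^EV={}^E\BH/{}^EA$ is the direct sum over $\alpha\notin\Phi_L$ of the $\Fb$-vector spaces ${}^EV_\alpha=U_{\alpha,r_\alpha/2}/U_{\alpha,(r_\alpha/2)+}$, each of dimension at most one. The group $L_{\bx,0}T^F$ acts on it linearly, by the Moy--Prasad isomorphism.

Put $\BK=\CK/\CE$, $\BH=\CH/\CE$, $A=\CK^+/\CE$ and $V=\BH/A$. Since $\tau$ has order prime to $p$, the last three are the $\tau$-fixed points of ${}^E\BH$, ${}^EA$ and ${}^EV$. We write $\omega\colon V\times V\to A$ for the commutator pairing. By $(*)$ the group $L$ has a Borel subgroup $TU$ over $\brk$. Let $\BL$, $\BT$, $\BU$ be the images in $\BK$ of $L_{\bx,0}$, $T_{\bx,0}=T\cap L_{\bx,0}$, $U\cap L_{\bx,0}$. Then
\[\BK=\BH\BL,\qquad\BH\cap\BL=A\subseteq\BT,\qquad\BH\cap\BU=1,\qquad\BK/\BH=\BL/A=L_0,\]
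and $\BT\BU$ maps onto a Borel subgroup $T_0U_0$ of $L_0$. These groups and the kernels defining them are connected, so $F$-fixed points lift by Lang's theorem.

\subsection{Yu's representation}
The representation $\kappa$ is defined in \cite[\S4 and \S11]{Yu}; see also \cite[\S2.5]{Fin}. It is the tensor product of the Weil--Heisenberg representations of Yu's symplectic spaces $J^i/J^i_+$, twisted by the $\phi_i$. The group $(\CK^+)^F$ acts through the product of Yu's extensions $\hat\phi_i$ of the $\phi_i$ \cite[Proposition 4.4]{Yu}. Each $\hat\phi_i$ is trivial on $\CE^F$, because $\phi_i$ is trivial on $G^i_\der(k)$ and in depth greater than $r_i$. Hence $\kappa$, $\phi_{\ge0}$ and $\phi$ descend to $\BK^F$, $\BL^F$ and $\BT^F$. Put $\psi=\phi|_{A^F}$. Then $(V^F,\psi\circ\omega)$ is the orthogonal sum of the $J^i/J^i_+$, which are nondegenerate by \cite[Lemma 11.1]{Yu}. In view of (W1), the definition of $\kappa$ gives:
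\begin{itemize}
\item[(Y1)] $\kappa|_{\BH^F}$ is the unique irreducible representation on which $A^F$ acts by $\psi$.
\item[(Y2)] For $g\in L_{\bx,0}^FT^F$ we have $\tr\kappa(g)=\phi_{\ge0}(g)\chi(g)$, where $\chi$ is the Weil character of $(V^F,\psi\circ\omega)$.
\end{itemize}

\section{The Deligne--Lusztig construction}\label{sec:constr}

\subsection{Coordinates on the Heisenberg group}
For a $\tau$-orbit $C\subseteq\Phi\smallsetminus\Phi_L$ put $V_C=(\bigoplus_{\alpha\in C}{}^EV_\alpha)^\tau$, and let $\CC$ be the set of orbits with $V_C\ne0$. Then $V=\bigoplus_{C\in\CC}V_C$ and $FV_C=V_{FC}$. An element $t\in T^F$ acts on $V_C$ by the residue $C(t)\in\Fb^\times$ of $\alpha(t)$, for any $\alpha\in C$.

\begin{lemma}\label{coord}
\textup{(1)} The group $\BH$ is isomorphic to $V\times A$ with the law $(v,a)(w,b)=(v+w,a+b+\frac12\omega(v,w))$, compatibly with $F$ and with the action of $L_{\bx,0}T^F$.

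\textup{(2)} There are an $F$-stable vector group $A'\subseteq A$ containing $\omega(V,V)$ and a linear form $\lambda$ on $A'$, defined over $\Fq$, such that $\psi=\psi_0\circ\lambda$ on $A'^F$ and $\langle\,,\rangle=\lambda\circ\omega$ is a symplectic form on $V$.

\textup{(3)} For $C\in\CC$ we have $\dim V_C=1$ and $C\ne-C\in\CC$. Moreover, $\omega(V_C,V_{C'})=0$ unless $C'=-C$.
\end{lemma}

\begin{proof}
(1) Commutators in ${}^E\BH$ are central and $p$ is odd, so Baer's formula $h\dotplus h'=hh'[h,h']^{-1/2}$ defines a commutative group law. Let $\Sigma$ be the $\dotplus$-sum of the images of the $U_{\alpha,r_\alpha/2}$, $\alpha\notin\Phi_L$. It projects isomorphically onto ${}^EV$, and ${}^E\BH=\Sigma\times{}^EA$ has the stated law. The set $\Sigma$ is stable under $\tau$, lifts of $F$, and $T^F$, since these permute the root groups.

A bounded element $z$ of the centre of $L(E)$ fixes ${}^EA$ and acts on ${}^EV_\alpha$ by the residue of $\alpha(z)$. For each $\alpha\notin\Phi_L$ this residue differs from $1$ for some $z$. Hence $\Sigma$ is generated under $\dotplus$ by all the elements ${}^zh\dotplus h^{-1}$ with $h\in{}^E\BH$. As $L_{\bx,0}$ commutes with every $z$, it preserves $\Sigma$. Now take $\tau$-fixed points.

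(2) For $1\le i\le d$ let ${}^EA_i$ be the image of $T^i(E)_{r_{i-1}}$ in ${}^EA$. Choose a basis of $X_*(T)$ adapted to the flag of saturated sublattices $X_*(T^i)$. Since the $r_{i-1}$ increase strictly, this shows that the sum of the ${}^EA_i$ is direct, and that
\[{}^EA_i=\big(X_*(T^i)/X_*(T^{i-1})\big)\otimes\big(E^\times_{r_{i-1}}/E^\times_{r_{i-1}+}\big).\]
So $A'=(\bigoplus_i{}^EA_i)^\tau$ is a vector space defined over $\Fq$. By \eqref{chev}, $\omega$ is bilinear with values in $A'$. Every character of $A'^F$ has the form $\psi_0\circ\lambda$. The radical of $\lambda\circ\omega$ is defined over $\Fq$, and it vanishes because $\psi\circ\omega$ is nondegenerate on $V^F$.

(3) A vector in $V_C$ is determined by any one of its components, so $V_C$ is a line. The last claim follows from \eqref{chev}. As $\langle\,,\rangle$ is alternating and nondegenerate, $V_{-C}$ is nonzero and different from $V_C$.
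\end{proof}

The section in (1) is Yu's \cite[\S10]{Yu}, and is the one used in \cite[\S3.1]{IN}. Indeed, the latter consists of the elements $w_1w_2[w_1,w_2]^{-1/2}=w_1\dotplus w_2$, with $w_1$ and $w_2$ products of root elements from two opposite unipotent radicals. From now on $V$ carries the form in (2). The groups $\BL$ and $T^F$ act on it symplectically, and the character $\chi$ of (Y2) is $\chi_V$.

\subsection{The variety and the extension}\label{sec:variety}
Choose a decomposition $\CC=\CC_+\sqcup-\CC_+$ such that $\Lambda=\bigoplus_{C\in\CC_+}V_C$ is stable under $\BU$. Such choices exist. If $\xi$ is the sum of the coroots of $U$, then $u-1$ strictly raises $\xi$-weights for $u\in\BU$, so it suffices that $\CC_+$ contain all orbits of positive $\xi$-weight. Our arguments apply to every choice.

By Lemma \ref{coord}, $\Lambda$ is a Lagrangian of $V$, and $\Lambda=\Lambda\times0$ is a subgroup of $\BH$ normalized by $\BU$, $\BT$ and $T^F$. Put $\BI=\Lambda\BU$ and
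\begin{gather*}
Z=\{g\in\BK;\ g^{-1}F(g)\in F\BI\},\\
X=\{x\in\BL;\ x^{-1}F(x)\in F\BU\},\qquad X_0=\{x\in L_0;\ x^{-1}F(x)\in FU_0\}.
\end{gather*}
Both $Z$ and $X$ map to $X_0$, and $X\to X_0$ is an $A^F$-torsor by Lang's theorem for the central subgroup $A$.

The group $(\CK^F\rtimes T^F)\times\BT^F$ acts on $Z$ by
\[(l,z,t)\colon g\mapsto l\,{}^zg\,t.\]
It acts through a finite quotient, since $T$ is elliptic. For $l\in L_{\bx,0}^F$ the same formula gives actions on $X$ and $X_0$. Taking isotypic parts for the right action, we have $\CR^\BK_\BT(\phi)=H^*_c(Z)[\phi]$, and $R^{L_0}_{T_0}(\theta)=H^*_c(X_0)[\theta]$ for a depth zero character $\theta$ of $T^F$. The extensions of \cite[\S3.4]{IN} and \cite[\S3.4.4]{Kal} have the characters
\begin{align*}
\hat\CR^\BK_\BT(\phi)(lz)&=\phi(z)\tr\big((l,z);H^*_c(Z)[\phi]\big),\\
\hat R^{L_0}_{T_0}(\theta)(lz)&=\theta(z)\tr\big((l,z);H^*_c(X_0)[\theta]\big).
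\end{align*}
The second is inflated to $\CK^FT^F$ from $L_{\bx,0}^FT^F/L_{\bx,0+}^F=\CK^FT^F/\CH^F$.

\subsection{The signs}
The integer $d(\phi)$ is the number of $F$-orbits in $\CC$. Let $O$ be an $F$-orbit of pairs $\{\pm C\}\subseteq\CC$, of length $m$. For $y\in T^F$ put
\[\varepsilon_O(y)=\begin{cases}C(y)^{(q^m-1)/2}&\text{if }F^mC=C,\\ C(y)^{(q^m+1)/2}&\text{if }F^mC=-C,\end{cases}\qquad\eps=\prod_O\varepsilon_O.\]
These are the quadratic characters of $\mathbb F_{q^m}^\times$ and of the norm one subgroup of $\mathbb F_{q^{2m}}^\times$, evaluated at $C(y)$. The two cases correspond to the asymmetric and the symmetric unramified roots $\alpha$ whose filtration jumps at $r_\alpha/2$. So this is the formula defining $\prod_i\epsilon_{\sharp,\bx}^{G^i/G^{i-1}}$ in \cite[Definition 3.1]{FKS}. The second half of the next proof is the usual evaluation of the Weil character on a torus; compare \cite[Corollary 4.8.1]{Ger}.

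\begin{lemma}\label{sign}
For $y\in T^F$ we have $(-1)^{c(\Lambda\cap V^y)}\,\delta(y)=(-1)^{d(\phi)}\eps(y)$, where $\Lambda\cap V^y$ is regarded as a Lagrangian of $V^y$.
\end{lemma}

\begin{proof}
Both sides are products over the orbits $O$, so we may assume there is only one. Then $d(\phi)$ is odd if and only if $F^mC=-C$. Put $\mu=C(y)$. The eigenvalue of $y$ on $V_{\pm F^iC}$ is $\mu^{\pm q^i}$.

If $\mu=1$, then $V^y=V$ and $\delta(y)=\eps(y)=1$. The number $c(\Lambda)$ counts the passages between $\CC_+$ and $-\CC_+$ in the sequence $C,FC,\dots,F^mC$. So it is odd if and only if $F^mC=-C$.

If $\mu\ne1$, then $V^y=0$ and $(-1)^m\det(y-1)=\prod_{i=0}^{m-1}\big((\mu-1)^2/\mu\big)^{q^i}$. Hence
\[\delta(y)=(\mu-1)^{q^m-1}\mu^{-(q^m-1)/2}.\]
The first factor equals $1$ if $\mu^{q^m}=\mu$, and equals $-\mu^{-1}$ if $\mu^{q^m}=\mu^{-1}$.
\end{proof}

\section{A concentration theorem}\label{sec:conc}

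In this section and the next, $V$ is any symplectic space as in \S\ref{sec:weil}. For a Lagrangian $\Lambda\subseteq V$ put
\[Y_\Lambda=\{h\in H;\ h^{-1}F(h)\in\Lambda\}.\]
This is an $H^F$-torsor over $\Lambda$, so it is smooth and affine of pure dimension $n$. Statements like the following are known; see \cite[\S6]{Nie}, \cite[\S5]{IN}, \cite{Tak} and, for quadratic sheaves, \cite{Take}. We prove it by passing to $H^F\backslash(Y_\Lambda\times Y_\Lambda)$, in the manner of \cite[\S6]{DL}.

\begin{proposition}\label{conc}
The space $H^i_c(Y_\Lambda)[\psi_0]$ is an irreducible $H^F$-module for $i=2n-c(\Lambda)$, and is zero for all other $i$.
\end{proposition}

\begin{proof}
Put $Y=Y_\Lambda$, $\Lambda'=\Lambda\cap F^{-1}\Lambda$ and $e=\dim\Lambda'$, so that $2n-c(\Lambda)=n+e$. Let $m_i^\pm$ be the length of the $H^F$-module $H^i_c(Y)[\psi_0^{\pm1}]$.

Right multiplication by $\Lambda'$ preserves $Y$. So if $V'$ is a complement of $\Lambda'$ in $V$, then $Y\cong Y'\times\Lambda'$ with $Y'=Y\cap(V'\times\mathbb G_a)$. The variety $Y'$ is smooth and affine of pure dimension $n-e$, and $H^i_c(Y)\cong H^{i-2e}_c(Y')$. By Artin's theorem,
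\begin{equation}\label{artin}
m_i^\pm=0\quad\text{for }i<n+e.
\end{equation}

The map $(h,h')\mapsto(h^{-1}F(h),h^{-1}h')$ identifies $H^F\backslash(Y\times Y)$ with
\[S=\{(w,b)\in\Lambda\times H;\ b^{-1}wF(b)\in\Lambda\}.\]
For $b=(v,a)$ the condition reads
\[Fv-v\in\Lambda,\qquad a^q-a=\langle v,w\rangle+\tfrac12\langle v,Fv\rangle,\]
where we have used that $\langle Fv,w\rangle=\langle v,w\rangle$ by the first condition. The centre $\Fq$ of $H^F$, acting on $h'$, translates $a$.

Consider the fibres of $S$ over $\{v;\ Fv-v\in\Lambda\}$. If $v\notin\Lambda$, then $\langle v,\cdot\rangle$ is a nonzero linear form on $\Lambda$, and we can solve for one coordinate of $w$. The fibre is then an affine space on which $\Fq$ acts by translations, so its cohomology has no $\psi_0$-part. If $v\in\Lambda$, then $v\in\Lambda'$ and the equation becomes $a^q=a$. Therefore
\[H^j_c(S)[\psi_0]=H^j_c(\Lambda\times\Lambda'\times\Fq)[\psi_0],\]
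which has dimension one for $j=2(n+e)$ and vanishes otherwise. By the K\"unneth formula this dimension is $\sum_im_i^+m_{j-i}^-$. So exactly one $m_i^+$ and one $m_{i'}^-$ are nonzero, both equal $1$, and $i+i'=2(n+e)$. By \eqref{artin}, $i=i'=n+e$.
\end{proof}

\section{A character formula}\label{sec:char}

Let $X$ be any affine variety and $(\Lambda_x)_{x\in X}$ a family of Lagrangians of $V$, forming a closed subvariety of $X\times V$. Put
\[\CY=\{(x,h)\in X\times H;\ h\in Y_{\Lambda_x}\}.\]
Let $\gamma$ be an automorphism of $X$ of finite order and let $g\in\Sp(V)^F$ satisfy $\Lambda_{\gamma(x)}=g\Lambda_x$ for all $x$. Then $(\gamma,g)$ acts on $\CY$. The group $H^F$ and the involution
\[\iota=(1,-1)\colon(x,v,a)\mapsto(x,-v,a)\]
also act on $\CY$, preserving each fibre of the projection $\pi\colon\CY\to X$.

\begin{proposition}\label{unip}
Suppose that $(\gamma,g)$ has $p$-power order, and let $c$ be an integer with $c(\Lambda_x)\equiv c\bmod2$ for all $x\in X$. Then
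\[\tr\big((\gamma,g);H^*_c(\CY)[\psi_0]\big)=(-1)^c\,\chi(g)\tr(\gamma;H^*_c(X)).\]
\end{proposition}

\begin{proof}
The commuting pairs $(\gamma,g)$ and $\iota$ generate a finite group $\Gamma$, which maps to $\Sp(V)^F$. As modules over $\Gamma\ltimes H^F$,
\[H^i_c(\CY)[\psi_0]=\Omega\otimes M^i,\qquad M^i=\Hom_{H^F}(\Omega,H^i_c(\CY)).\]
We claim that $\iota$ acts on every $M^i$ by the scalar $\eta=(-1)^c\chi(-1)$.

First consider a single fibre $Y=Y_{\Lambda_x}$. By Proposition \ref{conc} its multiplicity space is one line, in a degree of parity $c$. Let $\iota$ act on this line by $\eta_x$. Since $Y^\iota=\Fq$, formula \eqref{fix} gives
\[(-1)^c\chi(-1)\,\eta_x=\tr(\iota;H^*_c(Y)[\psi_0])=1,\]
so $\eta_x=\eta$. Let $\Omega'$ be the irreducible module over $\langle\iota\rangle\ltimes H^F$ obtained by twisting $\Omega$ by the character $\iota\mapsto-\eta$. We have shown that the $\Omega'$-isotypic summand of each sheaf $R^j\pi_!\Ql$ has zero stalks. By the Leray spectral sequence, $\Omega'$ occurs in no $H^i_c(\CY)$. This proves the claim.

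Put $M^*=\sum_i(-1)^iM^i$. The prime-to-$p$ part of $(\gamma,-g)$ is $\iota$, and $\CY^\iota=X\times\Fq$. By \eqref{fix}, the claim and \eqref{minus},
\begin{align*}
\tr(\gamma;H^*_c(X))&=\tr\big((\gamma,-g);H^*_c(\CY)[\psi_0]\big)\\
&=\chi(-g)\,\eta\,\tr((\gamma,g);M^*)=(-1)^c\tr((\gamma,g);M^*).
\end{align*}
Multiplying by $(-1)^c\chi(g)$ gives the result.
\end{proof}

\begin{theorem}\label{trace}
Let $(\sigma,s)$ be the prime-to-$p$ part of $(\gamma,g)$, and let $c$ be an integer with $c(\Lambda_x\cap V^s)\equiv c\bmod2$ for all $x\in X^\sigma$. Then
\[\tr\big((\gamma,g);H^*_c(\CY)[\psi_0]\big)=(-1)^c\,\delta(s)\,\chi(g)\tr(\gamma;H^*_c(X)).\]
\end{theorem}

\begin{proof}
For $x\in X^\sigma$ the space $\Lambda_x$ is $s$-stable. So it is the sum of its intersections with $V^s$ and $V_s$, and $\Lambda_x\cap V^s$ is a Lagrangian of $V^s$. The fixed locus $\CY^{(\sigma,s)}$ is the variety attached to this family of Lagrangians over $X^\sigma$, and $(\gamma,g)$ acts on $X^\sigma$ and $V^s$ with $p$-power order. Write $g=su$. By \eqref{fix} and Proposition \ref{unip}, the left side equals
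\[(-1)^c\chi_{V^s}(u)\tr(\gamma;H^*_c(X^\sigma)).\]
Now apply \eqref{jordan} to the second factor and \eqref{fix} to the third.
\end{proof}

\section{The comparison and the Mackey formula}\label{sec:comp}

We return to the notation of \S\ref{sec:constr}. The first step is the standard behaviour of Deligne--Lusztig induction under twisting by a character.

\begin{lemma}\label{base}
For $l\in L_{\bx,0}^F$, $z\in T^F$ and a depth zero character $\theta$ of $T^F$,
\[\tr\big((l,z);H^*_c(X)[\theta\phi_{\ge0}]\big)=\phi_{\ge0}(l)\tr\big((l,z);H^*_c(X_0)[\theta]\big).\]
\end{lemma}

\begin{proof}
The image $N$ of $(L_\der)_{\bx,0}$ in $\BL$ is a connected normal subgroup containing $F\BU$. The kernel of $(L_\der)_{\bx,0}\to N$ is pro-unipotent and contains the pro-unipotent radical $(L_\der)_{\bx,0+}$, so it equals this connected group. Hence $N^F$ lifts to $L_\der(k)$, and $\phi_{\ge0}$ is a character of $\BL^F/N^F=(\BL/N)^F$.

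The projection $\BL\to\BL/N$ sends $X$ into this finite group. Composing with $\phi_{\ge0}$ gives a locally constant function $\nu$ on $X$ with $\nu(l\,{}^zx\,t)=\phi_{\ge0}(l)\nu(x)\phi_{\ge0}(t)$. Multiplication by $\nu^{-1}$ maps $H^i_c(X)[\theta]$ isomorphically onto $H^i_c(X)[\theta\phi_{\ge0}]$, and multiplies the action of $(l,z)$ by $\phi_{\ge0}(l)$. Finally $H^i_c(X)[\theta]=H^i_c(X_0)[\theta]$, since $\theta$ is trivial on $A^F$ and $X_0=X/A^F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove the second identity. Let $\CY\subseteq X\times H$ be the variety of \S\ref{sec:char} for the family
\[\Lambda_x=x(F\Lambda)=F(x\Lambda),\qquad x\in X.\]
The two expressions agree because $x^{-1}F(x)\in F\BU$ preserves $F\Lambda$.

\smallskip\noindent\emph{Step 1: from $Z$ to $\CY$.}
For $x\in X$ and $h\in\BH$ we have
\[(hx)^{-1}F(hx)={}^{x^{-1}}\!\big(h^{-1}F(h)\big)\cdot x^{-1}F(x).\]
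As $F\BI\cap\BH=F\Lambda$, the element $hx$ lies in $Z$ if and only if $h^{-1}F(h)\in\Lambda_x$. Writing $h=(v,a)$, we identify $Z\times_{X_0}X$ with
\[\CY_A=\{(x,v,a)\in X\times V\times A;\ Fv-v\in\Lambda_x,\ Fa-a=\tfrac12\omega(v,Fv)\}.\]
So $Z$ is the quotient of $\CY_A$ by the action $(x,h)\mapsto(xb,hb^{-1})$ of $b\in A^F$. Hence $H^i_c(Z)[\phi]=H^i_c(\CY_A)[\psi][\phi]$, where now $A^F$ acts on $h$ alone and $\BT^F$ on $x$ alone.

Define $\CY_{A'}$ in the same way, with $A'$ as in Lemma \ref{coord}(2). Over the variety of pairs $(x,v)$, the torsors $\CY_A$ and $\CY$ are induced from the $A'^F$-torsor $\CY_{A'}$ along the inclusion $A'^F\to A^F$ and along $\lambda\colon A'^F\to\Fq$. The characters $\psi$ and $\psi_0$ have the same pull-back to $A'^F$. Thus
\begin{equation}\label{ZY}
H^i_c(Z)[\phi]=H^i_c(\CY)[\psi_0][\phi].
\end{equation}
Let $l\in L_{\bx,0}^F$, $z\in T^F$ and $t\in\BT^F$. Since $l\,{}^z(hx)\,t={}^{lz}h\cdot l\,{}^zx\,t$, the action of $(l,z,t)$ on the left of \eqref{ZY} corresponds to that of $(\gamma,g)$ on the right, where $\gamma(x)=l\,{}^zx\,t$ and $g$ is the image of $lz$ in $\Sp(V)^F$.

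\smallskip\noindent\emph{Step 2: the trace of $lz$.}
Lift $t$ to $T_{\bx,0}^F$ and put $y=t^{-1}z$. As operators on $V$ we have $\gamma(x)=gxy^{-1}$, and $y$ has order prime to $p$. Write the prime-to-$p$ part of $(\gamma,g)$ as $(\sigma,s)=(\gamma^j,g^j)$, choosing $j\equiv1$ modulo the order of $y$. Then $s=xyx^{-1}$ on $V$ for every $x\in X^\sigma$. For such $x$ it follows that $\delta(s)=\delta(y)$ and
\[\Lambda_x\cap V^s=x(F\Lambda\cap V^y),\qquad F^{-1}(\Lambda_x\cap V^s)=x\Lambda\cap V^s=x(\Lambda\cap V^y).\]
So $c(\Lambda_x\cap V^s)=c(\Lambda\cap V^y)$. Theorem \ref{trace} and Lemma \ref{sign} give
\[\tr\big((\gamma,g);H^*_c(\CY)[\psi_0]\big)=(-1)^{d(\phi)}\,\eps(t^{-1}z)\,\chi(lz)\tr\big((l,z,t);H^*_c(X)\big).\]
This also holds if $X^\sigma$ is empty, since both sides then vanish by \eqref{fix}. Multiply by $\phi(t^{-1}z)$ and average over $t\in\BT^F$. Using \eqref{ZY}, then Lemma \ref{base}, then (Y2), we get
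\begin{align*}
(-1)^{d(\phi)}\,\hat\CR^\BK_\BT(\phi)(lz)&=\chi(lz)\,(\phi\eps)(z)\tr\big((l,z);H^*_c(X)[\phi\eps]\big)\\
&=\chi(lz)\,\phi_{\ge0}(lz)\,\hat R^{L_0}_{T_0}(\phi_{-1}\eps)(lz)\\
&=\tr\kappa(lz)\cdot\hat R^{L_0}_{T_0}(\phi_{-1}\eps)(lz).
\end{align*}

\smallskip\noindent\emph{Step 3: conclusion.}
The central subgroup $A^F$ acts on each $H^i_c(Z)[\phi]$ by $\psi$. By (Y1) we therefore have $\hat\CR^\BK_\BT(\phi)=\kappa\otimes\rho$, where $\rho=\Hom_{\CH^F}(\kappa,\hat\CR^\BK_\BT(\phi))$ is a virtual representation of $\CK^FT^F/\CH^F$. Every element of this quotient is represented by some $lz$ as above, and $\tr\kappa(lz)\ne0$ by (Y2) and (W2). Step 2 now gives $\rho=(-1)^{d(\phi)}\hat R^{L_0}_{T_0}(\phi_{-1}\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mackey}]
Since $\kappa|_{\BH^F}$ is irreducible, tensoring with $\kappa$ preserves inner products of virtual $L_0^F$-modules. By Theorem \ref{main} and the classical inner product formula \cite[Theorem 6.8]{DL}, the left side is the order of the stabilizer of $(\phi_{-1}\eps)|_{\BT^F}$ in $W_\BL(\BT)^F$. So it suffices to show that each $w\in W_\BL(\BT)^F$ fixes the restrictions of $\phi_{\ge0}$ and $\eps$ to $\BT^F$.

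The first extends to a character of $\BL^F$, and $w$ has a representative in $\BL^F$. For the second, $(*)$ says that $T$ is the centralizer of a maximal $\brk$-split torus of $L$. So $w$ has a representative $\dot w\in N_L(T)\cap L_{\bx,0}$, and $\dot w^{-1}F(\dot w)\in T$. It permutes $\CC$ compatibly with $F$ and with $C\mapsto-C$, and hence permutes the factors $\varepsilon_O$ of $\eps$.
\end{proof}

\section{Supercuspidal representations}\label{sec:sc}

\begin{proof}[Proof of Corollary \ref{regular}]
Let $L_{[\bx]}$ be the stabilizer of the image of $\bx$ in the reduced building of $L$. By definition \cite[\S3.4 and \S3.7]{Kal}, $\pi_{(T,\phi)}$ is compactly induced from the representation $\kappa\otimes\tilde\rho$ of $L_{[\bx]}^F\CH^F$, where $\tilde\rho$ is induced to $L_{[\bx]}^F$ from the representation $(-1)^{r_L-r_T}\hat R^{L_0}_{T_0}(\phi_{-1})$ of $L_{\bx,0}^FT^F$. The projection formula and transitivity of induction give
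\[\pi_{(T,\phi)}\cong\cind_{\CK^FT^F}^{G^F}\,(-1)^{r_L-r_T}\,\kappa\otimes\hat R^{L_0}_{T_0}(\phi_{-1}).\]
Now apply Theorem \ref{main} with $\phi_{-1}\eps$ in place of $\phi_{-1}$. This changes none of $Z$, $\kappa$, $d(\phi)$ and $\eps$.
\end{proof}

\begin{remark}
The exhaustion result \cite[Proposition 1.6]{IN} is deduced in \cite[\S9]{IN} from the comparison theorem, with no other use of the size of $q$. With Theorem \ref{main} as input, that deduction applies to every odd $q$.
\end{remark}

\end{document}
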